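\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defi}{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\MAlg}{\operatorname{MAlg}}
\newcommand{\act}[1]{\overset{#1}{\curvearrowright}}

\begin{document}

\title{Measure-preserving actions of non-amenable groups\\ and their approximate orbit equivalence classes}
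\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every countable non-amenable group has continuum many free mixing actions, no two of which are approximately orbit equivalent in the sense of A.~N.~Aaserud and S.~Popa. This strengthens the theorem of D.~Gaboriau, S.~Popa, A.~Ioana and I.~Epstein on orbit equivalence. The actions are distinguished by a real number, which we compute exactly, and no form of property~(T) is used.

We then show that for free groups even the ultrapowers of these actions are pairwise orbit inequivalent.
\end{abstract}

\tableofcontents

\section{Introduction}

Orbit equivalence theory studies probability measure-preserving (pmp) actions of countable groups through their partitions into orbits. The \textbf{orbit relation} of a pmp action $\Gamma\act{\alpha}(X,\mu)$ is $\R_\alpha=\{(x,\gamma x):x\in X,\ \gamma\in\Gamma\}$. Two actions are \textbf{orbit equivalent} if some isomorphism of probability spaces carries one orbit relation onto the other. Except for the ultrapowers of Section~\ref{ultra}, our probability spaces are standard and atomless, and null sets are ignored.

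By the theorems of H.~Dye \cite{Dye} and of D.~S.~Ornstein and B.~Weiss \cite{OW}, all free ergodic actions of an infinite amenable group are orbit equivalent. A non-amenable group has instead continuum many orbit equivalence classes of free ergodic actions. This was proved by G.~Hjorth for groups with property~(T) \cite{Hj}, by D.~Gaboriau and S.~Popa for free groups \cite{GP}, by A.~Ioana for groups containing $F_2$ \cite{Io}, and by I.~Epstein in general \cite{Ep}; see \cite{IKT,BHoI} for refinements. These proofs apply property~(T), or its relative version, to an exact orbit equivalence, and they conclude by a separability argument.

\medskip

In this paper we allow the identification of the two actions to fail on a set of small measure. Two actions $\Gamma\act{\alpha}(X,\mu)$ and $\Gamma\act{\beta}(Y,\nu)$ are \textbf{approximately conjugate} if there are isomorphisms $T_n\colon X\to Y$ such that $\mu(\{x:T_n\gamma x=\gamma T_nx\})\to1$ for each $\gamma\in\Gamma$. The corresponding weakening of orbit equivalence was introduced by A.~N.~Aaserud and S.~Popa \cite{AP}. We state it without ultrapowers.

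\begin{defi}
The actions $\alpha$ and $\beta$ are \textbf{approximately orbit equivalent} if there are isomorphisms $T_n\colon X\to Y$ with the following property. For all $\gamma\in\Gamma$ and $\varepsilon>0$ there is a finite $K\subseteq\Gamma$ such that, for all large $n$,
$$\mu(\{x:T_n\gamma x\in K\,T_nx\})>1-\varepsilon
\quad\text{and}\quad
\nu(\{y:T_n^{-1}\gamma y\in K\,T_n^{-1}y\})>1-\varepsilon .$$
\end{defi}

Both orbit equivalence and approximate conjugacy imply approximate orbit equivalence. The free actions of an amenable group are all approximately conjugate. More generally, G.~Elek showed that hyperfinite actions are classified up to approximate conjugacy by their invariant random subgroup \cite{El}.

Less is known about non-amenable groups. Aaserud and Popa showed that strong ergodicity is an invariant of approximate orbit equivalence, and they proved rigidity results for groups with property~(T). For these groups, approximately conjugate ergodic actions are conjugate. Approximate conjugacy also implies weak equivalence (see \cite{BK}), and groups containing $F_2$ have uncountably many weak equivalence classes of free ergodic actions, by work of M.~Ab\'ert and G.~Elek \cite{AE} and of L.~Bowen and R.~Tucker-Drob \cite{BTD}. However, orbit equivalence does not preserve weak equivalence classes.

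These results leave open whether Epstein's theorem survives approximation. To our knowledge, this was not known for approximate orbit equivalence even when $\Gamma=F_2$, nor for approximate conjugacy when $\Gamma$ is a general non-amenable group. We settle both questions.

\begin{thmi}\label{A}
Every countable non-amenable group has continuum many free mixing pmp actions, no two of which are approximately orbit equivalent.
\end{thmi}

Thus, for either approximate relation, the free ergodic actions of an infinite countable group form one class if the group is amenable, and $2^{\aleph_0}$ classes otherwise.

\medskip

Theorem~\ref{A} follows from the computation of an invariant. Given a pmp equivalence relation $\R$, consider the free actions of the free group $F_3$ whose generators move most points within their $\R$-class. The \textbf{spectral radius} $\rho(\R)$, defined in Section~\ref{radius}, records the best spectral gap that such actions can have. It is invariant under approximate orbit equivalence. For $2\le p<\infty$ we put
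$$r_p=\frac{5^{1/p}+5^{1-1/p}}{6}.$$
This is a strictly increasing function of $p$, with $r_2=\sqrt5/3$ and $r_p\to1$.

\begin{thmi}\label{B}
Let $\Gamma$ be a countable non-amenable group. There are $p_0\ge2$ and free mixing pmp actions $(\alpha_p)_{p_0<p<\infty}$ of $\Gamma$ such that $\rho(\R_{\alpha_p})=r_p$. Moreover, $\rho(\cS)\ge r_p$ for every amplification $\cS$ of $\R_{\alpha_p}$. If $\Gamma$ contains $F_2$, one can take $p_0=2$.
\end{thmi}

In particular the $\alpha_p$ are pairwise not stably orbit equivalent, so we also obtain a new proof of Epstein's theorem. Like hers, it starts from the theorem of D.~Gaboriau and R.~Lyons \cite{GL}.

One step of our construction follows A.~Giraud's treatment of Elek's theorem \cite{Gi}. There, actions are amalgamated by relatively independent joinings, and statements quantifying over measurable sets are carried along uniform approximations. One outcome is that a hyperfinite action already contains, approximately, every configuration of sets found in an extension with the same stabilizers. This fails in general without hyperfiniteness. We use the same amalgamation to \emph{force} it for the extensions whose relative correlations are $p$-summable, and we show that the exponent $p$ can be read off after any sufficiently good uniform approximation.

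Several other ideas are borrowed. Existentially closed pmp actions are studied in \cite{BHI,GST}. The link between $\ell^p$ coefficients and operator norms goes back to \cite{Ha,CHH}, and R.~Okayasu \cite{Ok} used it to distinguish the $C^*$-completions of free groups defined in \cite{BG}. The Ising model is a familiar test for spectral bounds on trees \cite{Ly,BSV}. Placing independent copies of a process on the classes of a subrelation is the idea behind Epstein's co-induction.

\medskip

Aaserud and Popa also consider a still coarser relation, the orbit equivalence of ultrapowers. For free groups our actions remain distinct.

\begin{thmi}\label{C}
If $\Gamma$ is a countable non-abelian free group, the ultrapowers of the actions $\alpha_p$, $p>2$, are pairwise orbit inequivalent.
\end{thmi}

\section{The spectral radius of an equivalence relation}

\subsection{Graphings and treeings}

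A \textbf{partial isomorphism} of $(X,\mu)$ is a measure-preserving Borel bijection between two Borel subsets of $X$. A \textbf{pmp relation} is the orbit relation $\R$ of a pmp action of a countable group. We write $[[\R]]$ for the set of partial isomorphisms whose graph lies in $\R$, and $[\R]$ for the group of those defined everywhere. If $\R$ is ergodic, any two sets of equal measure are the domain and the range of an element of $[[\R]]$; see \cite{KM}. All functions below are real-valued.

\begin{definition}
A \textbf{graphing} is a countable family $\Phi=(\varphi_i)$ of partial isomorphisms. It defines a multigraph on $X$, with one edge from $x$ to $\varphi_ix$ for each $i$ and each $x\in\dom\varphi_i$. For a reduced word $w$ in the indices and their inverses, $\varphi_w$ denotes the corresponding composition, on its natural domain.

We call $\Phi$ a \textbf{treeing} if no $\varphi_w$ with $w\ne e$ has a fixed point. Equivalently, the multigraph has no cycle, loops and double edges being counted as cycles.
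\end{definition}

In a treeing, $x$ and $\varphi_wx$ are at distance $|w|$. In any graphing,
\begin{equation}\label{domains}
\mu(\dom\varphi_i)\ge1-\varepsilon\ \text{ for all } i
\quad\Longrightarrow\quad
\mu(\dom\varphi_w)\ge1-|w|\varepsilon .
\end{equation}
For a finite graphing we put $\cE_\Phi(f)=\sum_i\int_{\dom\varphi_i}(f\circ\varphi_i-f)^2\,d\mu$.

\begin{proposition}[Cheeger inequality, \cite{LS}]\label{cheeger}
Let $\Phi$ be a finite graphing and $h>0$. Suppose that $\cE_\Phi(1_A)\ge h\mu(A)$ whenever $\mu(A)\le1/2$. Then there is $C$ such that $\|f-\int f\|_2^2\le C\,\cE_\Phi(f)$ for all $f\in L^2(X)$.
\end{proposition}

\begin{definition}
Let $\R$ be a pmp relation on $X$, let $[m]=\{1,\dots,m\}$, and let $Z\subseteq X\times[m]$ have positive measure. Equip $Z$ with the normalized product measure. The pmp relation on $Z$ which relates $(x,i)$ and $(y,j)$ when $(x,y)\in\R$ is called an \textbf{amplification} of $\R$.
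\end{definition}

\subsection{The invariant}\label{radius}

Let $s_1,s_2,s_3$ be a basis of $F_3$. Let $\chi$ be the uniform probability measure on the six elements $s_i^{\pm1}$, and let $\bar\chi=(\delta_e+\chi)/2$. For a pmp action $F_3\act{b}(X,\mu)$ we consider the self-adjoint operator
$$M_bf=\sum_w\chi(w)\,f\circ w^b .$$
We denote by $\lambda(b)$ the maximum of its spectrum on the functions of integral zero. The operator $(1+M_b)/2$ is positive and fixes the constants. Hence, for every $f\colon X\to\{\pm1\}$ and every $N$,
\begin{equation}\label{gap}
\sum_w\bar\chi^{*N}(w)\,\langle f\circ w^b,f\rangle
\le\Big(\int f\Big)^2+\Big(\frac{1+\lambda(b)}2\Big)^N .
\end{equation}

\begin{definition}
Let $\R$ be a pmp relation on $(X,\mu)$. A pmp action $F_3\act{b}(X,\mu)$ is \textbf{$\varepsilon$-inner} for $\R$ if $\mu(\{x:(x,s_i^bx)\notin\R\})\le\varepsilon$ for $i=1,2,3$. With the convention $\inf\varnothing=1$, we put
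$$\rho_\varepsilon(\R)=\inf\{\lambda(b): b\text{ is free and $\varepsilon$-inner for }\R\}.$$
The \textbf{spectral radius} of $\R$ is $\rho(\R)=\sup_{\varepsilon>0}\rho_\varepsilon(\R)=\lim_{\varepsilon\to0}\rho_\varepsilon(\R)$.
\end{definition}

\begin{definition}
Let $\R$ and $\cS$ be pmp relations on $(X,\mu)$ and $(Y,\nu)$. We say that $\R$ is \textbf{approximately contained} in $\cS$ if, for every finite $\Phi\subseteq[[\R]]$ and every $\varepsilon>0$, there is an isomorphism $T\colon X\to Y$ such that
$$\mu(\{x\in\dom\varphi:(Tx,T\varphi x)\notin\cS\})\le\varepsilon\quad\text{for all }\varphi\in\Phi .$$
\end{definition}

\begin{lemma}\label{invariance}
If $\R$ is approximately contained in $\cS$, then $\rho(\cS)\le\rho(\R)$. In particular, the orbit relations of approximately orbit equivalent actions have the same spectral radius.
\end{lemma}

\begin{proof}
Let $b$ be free and $\varepsilon$-inner for $\R$. Let $\varphi_i$ be the restriction of $s_i^b$ to $\{x:(x,s_i^bx)\in\R\}$, and choose $T$ for these three maps and for $\varepsilon$. The action $TbT^{-1}$ is free and $2\varepsilon$-inner for $\cS$, and $\lambda(TbT^{-1})=\lambda(b)$. Thus $\rho_{2\varepsilon}(\cS)\le\rho_\varepsilon(\R)$.

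Outside a set of small measure, an element of $[[\R_\alpha]]$ is pieced together from finitely many elements of $\Gamma$. Approximate containment of $\R_\alpha$ can therefore be checked on finite subsets of $\Gamma$. So approximate orbit equivalence gives approximate containment in both directions.
\end{proof}

\subsection{Two estimates on the free group}

For $0<t<1$ let $r(t)=(t^{-1}+5t)/6$. This function is strictly increasing on $[5^{-1/2},1)$, and $r_p=r(5^{-1/p})$. The following estimates are classical.

\begin{lemma}\label{walk}
\begin{enumerate}
\item If $2\le p<\infty$ and $1/p+1/p'=1$, then $\|\chi^{*N}\|_{p'}\le r_p^N$ for all $N$.
\item If $5^{-1/2}<t<1$, there is $c_t>0$ such that for all $N$,
$$\sum_w\bar\chi^{*N}(w)\,t^{|w|}\ge c_t\Big(\frac{1+r(t)}2\Big)^N .$$
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Fix an end of the Cayley tree of $F_3$, so that each vertex has one parent and five children. Let $Pf(v)$ be the value of $f$ at the parent of $v$. The operator $P$ has norm $5^{1/u}$ on $\ell^u$, so its transpose $P^*$ has norm $5^{1/p}$ on $\ell^{p'}$. Convolution by $\chi$ is $(P+P^*)/6$, and its norm on $\ell^{p'}$ is therefore at most $r_p$.

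\item Put $r=r(t)$ and $u=1/(5t)$. Then $u<t<r$ and $r(u)=r$. Let $\kappa=(r-t)/(r-u)\in(0,1)$ and $\psi(w)=t^{|w|}-\kappa u^{|w|}$. The mean of $\psi$ over the neighbours of $w$ is $r\psi(w)$. For $w\neq e$ this follows from $r(t)=r(u)=r$, and for $w=e$ it is the identity $t-\kappa u=r(1-\kappa)$. Hence
$$\sum_w\bar\chi^{*N}(w)\,\psi(w)=(1-\kappa)\Big(\frac{1+r}2\Big)^N .$$
As $\psi(w)\le t^{|w|}$, we can take $c_t=1-\kappa$.\qedhere
\end{enumerate}
\end{proof}

\subsection{A free action with spectral gap}

By the \textbf{Bernoulli shift} of $\Gamma$ we mean its shift action on $[0,1]^\Gamma$, with the product Lebesgue measure. For infinite $\Gamma$ it is free and mixing. We need two theorems about its orbit relation.

\begin{theorem}[D.~Gaboriau and R.~Lyons, \cite{GL}]\label{GLthm}
If $\Gamma$ is non-amenable and $\R$ is the orbit relation of its Bernoulli shift, there is a free action of $F_2$ by elements of $[\R]$.
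\end{theorem}

A pmp relation $\cS$ is \textbf{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $\mu(TA_n\triangle A_n)\to0$ for all $T\in[\cS]$. When $\cS$ is generated by a group action, it is equivalent to let $T$ range over generators of the group.

\begin{theorem}[I.~Chifan and A.~Ioana, \cite{CI}]\label{CIthm}
Let $\cS$ be a subrelation of the orbit relation of a Bernoulli shift. There is a countable partition into $\cS$-invariant sets $X_0,X_1,\dots$ such that $\cS$ is hyperfinite on $X_0$ and strongly ergodic on each $X_i$ with $i\ge1$.
\end{theorem}

Strong ergodicity is weaker than spectral gap for a given action. It does yield a spectral gap for some finite subset of the full group \cite{HMV}, but we need this subset to generate a free action.

\begin{proposition}\label{base}
Let $\Gamma$ be non-amenable and let $\R$ be the orbit relation of its Bernoulli shift on $(X,\mu)$. There is a free action $a$ of $F_3$ by elements of $[\R]$ with $\lambda(a)<1$. If $\Gamma$ contains $F_2$, we can take for $a$ the action of a subgroup, and then $\lambda(a)=r_2$.
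\end{proposition}

\begin{proof}
A subgroup $F_3\le\Gamma$ acts on the functions of integral zero by a multiple of its regular representation. The last assertion is thus Kesten's formula for the spectral radius of the $6$-regular tree.

In general, since $F_2$ contains a free group of infinite rank, Theorem~\ref{GLthm} gives elements $g_1,g_2,h_1,h_2,\dots$ of $[\R]$ which form a treeing. For $B\subseteq X$, let $\Phi_B$ be the graphing formed by the restrictions of $g_i$ to $B\cap g_i^{-1}B$, for $i=1,2$.

\begin{claim}
There is a set $B$ of positive measure such that $\Phi_B$ satisfies the hypothesis of Proposition~\ref{cheeger} on $B$, with its normalized measure.
\end{claim}

\begin{proof}[Proof of the claim]
A free pmp action of $F_2$ is not hyperfinite on any invariant set of positive measure. By Theorem~\ref{CIthm}, the group $\langle g_1,g_2\rangle$ is therefore strongly ergodic on some invariant set $X_1$ of positive measure. We compute with the normalized measure $\mu_1$ on $X_1$ and write $\cE=\cE_{\Phi_{X_1}}$. There is $h>0$ such that $\cE(1_A)>h$ whenever $A\subseteq X_1$ and $1/4\le\mu_1(A)\le3/4$.

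Consider the sets $D\subseteq X_1$ with $\mu_1(D)\le1/4$ and $\cE(1_D)\le h\mu_1(D)$. This family contains $\varnothing$ and is closed under countable increasing unions, so it has a maximal element $D$ up to null sets. Let $B=X_1\setminus D$.

Suppose that $A\subseteq B$ satisfies $0<\mu_1(A)\le\mu_1(B)/2$ and $\cE_{\Phi_B}(1_A)\le h\mu_1(A)$. Then
$$\cE(1_{D\cup A})\le\cE(1_D)+\cE_{\Phi_B}(1_A)\le h\mu_1(D\cup A)\le h .$$
Since $\mu_1(D\cup A)\le3/4$, this forces $\mu_1(D\cup A)<1/4$, against the maximality of $D$.
\end{proof}

Put $B_0=B$ and partition $X\setminus B$ into finitely many sets $B_1,\dots,B_k$ with $\mu(B_j)\le\mu(B_{j-1})$. As $\R$ is ergodic, there is $\tau\in[[\R]]$ with domain $X\setminus B$ which maps each $B_j$ into $B_{j-1}$. Let $\Phi$ consist of $\tau$ and the two maps of $\Phi_B$. For $f\in L^2(X)$, any constant $c$ and $j\ge1$, we have
$$\|(f-c)1_{B_j}\|_2\le\|(f-c)1_{B_{j-1}}\|_2+\cE_\Phi(f)^{1/2}.$$
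Take for $c$ the mean of $f$ on $B$. The claim and Proposition~\ref{cheeger} then give a constant $C$ such that
\begin{equation}\label{poincare}
\Big\|f-\int f\Big\|_2^2\le\|f-c\|_2^2\le C\,\cE_\Phi(f).
\end{equation}
In particular the relation $\R_0$ generated by $\Phi$ is ergodic.

It remains to extend the three maps of $\Phi$ to all of $X$ without creating cycles. Let $\psi_n\colon B\to B$ be the first return map of $h_n$. Then $\Phi_B\cup(\psi_n)_n$ is a treeing. Indeed, replacing each letter $\psi_n^{\pm1}$ of a reduced word by a positive power of $h_n^{\pm1}$ gives again a reduced word. The map $\tau$ only attaches finite paths to points of $B$, so $\Phi\cup(\psi_n)_n$ is a treeing too. In other words, $\Phi$ is a treeing, and the edges of the $\psi_n$ form a multigraph without cycles on the set of $\R_0$-classes.

For $\varphi\in\Phi$, partition $X\setminus\dom\varphi$ and $X\setminus\ran\varphi$ into finitely many sets $D_l$ and $E_l$ respectively, with $\mu(D_l)=\mu(E_l)\le\mu(B)$. Give each pair $(\varphi,l)$ its own index $n$. By ergodicity of $\R_0$, choose $v\in[[\R_0]]$ mapping $D_l$ into $B$, and $u\in[[\R_0]]$ mapping $\psi_nv(D_l)$ onto $E_l$. Extend $\varphi$ to $D_l$ by $u\psi_nv$.

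Each new edge joins the same two $\R_0$-classes as the edge of $\psi_n$ from which it comes, and distinct new edges come from distinct edges. So the three extended maps form a treeing, that is, they generate a free action $a$ of $F_3$ by elements of $[\R]$. Finally $\cE_\Phi(f)\le6\langle(1-M_a)f,f\rangle$, and \eqref{poincare} gives $\lambda(a)\le1-1/(6C)$.
\end{proof}

\section{Actions with a prescribed spectral radius}

In this section $\Gamma$ is an infinite countable group and $2<p<\infty$.

\subsection{Extensions with summable correlations}

An \textbf{extension} of $\Gamma\act{\alpha}(X,\mu)$ is a pmp action $\Gamma\act{\beta}(Y,\nu)$ together with an equivariant measure-preserving map $\pi\colon Y\to X$. Extensions of free actions are free. We view $L^2(X)$ as a subspace of $L^2(Y)$. We write $\E_X$ for the conditional expectation onto it and $H(Y|X)$ for its orthogonal complement.

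\begin{definition}
A bounded function $\xi\in H(Y|X)$ is \textbf{$p$-summable over $X$} if
$$\sum_{\gamma\in\Gamma}\big\|\E_X\big(\xi\cdot(\xi\circ\gamma)\big)\big\|_p^p<\infty .$$
The extension is \textbf{$p$-mixing} if such functions span a dense subspace of $H(Y|X)$.
\end{definition}

Suppose that $\alpha$ is free and that $a$ is a free action of $F_3$ by elements of $[\R_\alpha]$. There is a unique cocycle $\gamma(w,x)\in\Gamma$ such that $w^ax=\gamma(w,x)x$. The formula $w^{\tilde a}y=\gamma(w,\pi y)y$ defines a free action $\tilde a$ of $F_3$ by elements of $[\R_\beta]$, which we call the \textbf{lift} of $a$.

\begin{proposition}\label{upper}
If $\beta$ is a $p$-mixing extension of $\alpha$, then $\lambda(\tilde a)\le\max(\lambda(a),r_p)$.
\end{proposition}

\begin{proof}
The subspaces $L^2(X)$ and $H(Y|X)$ are invariant under $M_{\tilde a}$, which acts on the first as $M_a$. Let $\xi$ be $p$-summable over $X$ and put $c_\gamma=\E_X(\xi\cdot(\xi\circ\gamma))$. Then
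$$\langle\xi\circ w^{\tilde a},\xi\rangle=\int_Xc_{\gamma(w,x)}(x)\,d\mu(x).$$
Since $a$ is free, the map $w\mapsto\gamma(w,x)$ is injective. By Jensen's inequality,
$$\sum_{w\in F_3}|\langle\xi\circ w^{\tilde a},\xi\rangle|^p
\le\int_X\sum_{w\in F_3}|c_{\gamma(w,x)}(x)|^p\,d\mu(x)
\le\sum_{\gamma\in\Gamma}\|c_\gamma\|_p^p<\infty .$$
H\"older's inequality and Lemma~\ref{walk}(1) now give a constant $C_\xi$ such that
$$\langle M_{\tilde a}^{2N}\xi,\xi\rangle=\sum_w\chi^{*2N}(w)\langle\xi\circ w^{\tilde a},\xi\rangle\le C_\xi\,r_p^{2N}\quad\text{for all }N.$$
Thus $\xi$ lies in the spectral subspace of $M_{\tilde a}$ associated with $[-r_p,r_p]$. This subspace is closed, so it contains $H(Y|X)$.
\end{proof}

\subsection{Amalgamation and closed actions}

Let $(Y_k,\nu_k)$ be countably many extensions of $X$, with disintegrations $\nu_k=\int\nu_{k,x}\,d\mu(x)$. Their \textbf{relatively independent joining} over $X$ is the diagonal action on $\prod_kY_k$ with the measure $\int\bigotimes_k\nu_{k,x}\,d\mu(x)$; see \cite[Ch.~6]{Gl}. It is a common extension of the $Y_k$, compatible with their maps to $X$.

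\begin{lemma}\label{closure}
\begin{enumerate}
\item A composition of two $p$-mixing extensions is $p$-mixing.
\item If $X\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots$ and each $Y_n$ is $p$-mixing over $X$, then so is the inverse limit.
\item The relatively independent joining of countably many $p$-mixing extensions of $X$ is $p$-mixing over $X$.
\item A $p$-mixing extension of a mixing action is mixing.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item For $X\leftarrow Y\leftarrow Y'$ we have $H(Y'|X)=H(Y'|Y)\oplus H(Y|X)$. A function which is $p$-summable over $Y$ is $p$-summable over $X$, because $\E_X=\E_X\E_Y$ and $\E_X$ is a contraction of $L^p$.

\item The union of the spaces $H(Y_n|X)$ is dense in the corresponding space for the limit.

\item By induction and (2), it suffices to treat the joining $Y$ of two extensions. The space $H(Y|X)$ is the closed span of $H(Y_1|X)$, of $H(Y_2|X)$, and of the products $\xi_1\xi_2$ of bounded functions $\xi_k\in H(Y_k|X)$. Approximating one factor at a time, we may keep only the products in which both $\xi_k$ are $p$-summable. For $\xi=\xi_1\xi_2$, relative independence gives
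$$\E_X(\xi\cdot(\xi\circ\gamma))=\E_X(\xi_1\cdot(\xi_1\circ\gamma))\;\E_X(\xi_2\cdot(\xi_2\circ\gamma)).$$
The second factor is bounded by $\|\xi_2\|_\infty^2$, so $\xi$ is $p$-summable.

\item If $\xi$ is $p$-summable, then $\langle\xi\circ\gamma,\xi\circ\delta\rangle\to0$ as $\gamma\to\infty$, for each fixed $\delta\in\Gamma$. Hence $\xi\circ\gamma\to0$ weakly. By density this holds for every $\xi\in H(Y|X)$.\qedhere
\end{enumerate}
\end{proof}

Let $Y$ be an extension of $X$ and let $f=(f_1,\dots,f_m)$ be a tuple of measurable functions $Y\to\{\pm1\}$. Its \textbf{correlation vector} over $X$ is the family of functions
$$\E_X(f_i),\qquad \E_X\big(f_i\cdot(f_j\circ\gamma)\big)\qquad(i,j\in[m],\ \gamma\in\Gamma).$$
It belongs to a countable power of the unit ball of $L^\infty(X)$. We give this power the product of the weak$^*$ topologies, which is compact and metrizable.

\begin{definition}
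A free action on $X$ is \textbf{$p$-closed} if the correlation vector of any tuple on any $p$-mixing extension of $X$ is a limit of correlation vectors of tuples defined on $X$ itself.
\end{definition}

This is the part of existential closedness, relative to $p$-mixing extensions, that we will use.

\begin{theorem}\label{existence}
Every free pmp action of $\Gamma$ has a $p$-mixing extension which is $p$-closed.
\end{theorem}

\begin{proof}
Let $X_0$ be the given action, and suppose that $X_n$ has been built. For each $m$, consider the set of all correlation vectors over $X_n$ of $m$-tuples on $p$-mixing extensions of $X_n$. Choose a countable dense subset of it, and for each chosen vector an extension in which it occurs. Let $X_{n+1}$ be the relatively independent joining over $X_n$ of all these extensions, for all $m$. Let $X$ be the inverse limit of the $X_n$. By Lemma~\ref{closure}, $X$ is $p$-mixing over every $X_n$.

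Let $f$ be a tuple on a $p$-mixing extension $Y$ of $X$. We must find a tuple on $X$ which approximately reproduces finitely many integrals of the form
$$\int_Y g\,f_i\qquad\text{or}\qquad\int_Y g\,f_i\cdot(f_j\circ\gamma),\qquad g\in L^1(X).$$
For any tuple, these integrals are $1$-Lipschitz in $g$. We may therefore assume that all the functions $g$ involved belong to $L^1(X_n)$ for a single $n$. The integrals then depend only on the correlation vector of $f$ over $X_n$. Since $Y$ is $p$-mixing over $X_n$, this vector is a limit of correlation vectors of tuples on $X_{n+1}$, and these are tuples on $X$.
\end{proof}

\subsection{The Ising extension of a treeing}

Let $G$ be a countable forest with vertex set $V$, and let $0<t<1$. The \textbf{Ising measure} $\mathbb P_G$ on $\{\pm1\}^V$ is defined by choosing a root in each component and prescribing the following. The signs of the roots have mean $0$, the products $\sigma(u)\sigma(v)$ along the edges have mean $t$, and all these variables are independent.

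For a finite $A\subseteq V$ put $\sigma_A=\prod_{v\in A}\sigma(v)$. There is at most one finite set of edges $J(A)$ whose vertices of odd degree are exactly the elements of $A$. It exists if and only if $A$ meets each component in an even number of points. We have
\begin{equation}\label{moments}
\E\,\sigma_A=t^{|J(A)|}\ \text{ if $J(A)$ exists},\qquad \E\,\sigma_A=0\ \text{ otherwise}.
\end{equation}
These moments determine $\mathbb P_G$. It is thus independent of the roots and depends measurably on $G$. We write $d$ for the distance in $G$, with the convention $t^\infty=0$.

\begin{lemma}\label{covariance}
For nonempty finite $A,B\subseteq V$ we have $0\le\Cov(\sigma_A,\sigma_B)\le t^{d(A,B)}$.
\end{lemma}

\begin{proof}
The covariance is $\E\sigma_{A\triangle B}-\E\sigma_A\,\E\sigma_B$. If $J(A)$ and $J(B)$ both exist, then $J(A\triangle B)=J(A)\triangle J(B)$. By \eqref{moments}, the covariance therefore always lies between $0$ and $\E\sigma_{A\triangle B}$.

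We may now assume that $A$ and $B$ are disjoint and that $J=J(A\cup B)$ exists. If a component of $J$ meets both $A$ and $B$, then $|J|\ge d(A,B)$ and we are done. Otherwise $J$ is the disjoint union of $J(A)$ and $J(B)$, and the covariance vanishes.
\end{proof}

Let $\Gamma\act{\alpha}(X,\mu)$ be free, let $\cS$ be an amplification of $\R_\alpha$ on $Z\subseteq X\times[m]$, and let $\Phi=(\varphi_1,\varphi_2,\varphi_3)$ be a treeing in $[[\cS]]$. We regard $\Phi$ as a forest on $X\times[m]$, in which the points outside $Z$ are isolated. Its degrees are at most $6$.

For $x\in X$, pulling this forest back by the injection $(\delta,i)\mapsto(\delta x,i)$ gives a forest $G_x$ on $\Gamma\times[m]$. Let
$$Y=X\times\{\pm1\}^{\Gamma\times[m]},\qquad \nu=\int_X\delta_x\otimes\mathbb P_{G_x}\,d\mu(x),$$
and let $\Gamma$ act by $\gamma(x,\sigma)=(\gamma x,\sigma^\gamma)$, where $\sigma^\gamma(\delta,i)=\sigma(\delta\gamma,i)$. The map $(\delta,i)\mapsto(\delta\gamma,i)$ is an isomorphism from $G_{\gamma x}$ to $G_x$, so $\nu$ is invariant. We call $Y$ the \textbf{Ising extension} of $\alpha$ along $\Phi$ with parameter $t$.

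\begin{lemma}\label{ising}
If $5t^p<1$, the Ising extension is $p$-mixing.
\end{lemma}

\begin{proof}
The space $H(Y|X)$ is the closed span of the functions $\xi=g\cdot(\sigma_A-\E_X\sigma_A)$, where $g\colon X\to[-1,1]$ is measurable and $A\subseteq\Gamma\times[m]$ is finite and nonempty. For $v=(\delta,i)$ write $v\gamma=(\delta\gamma,i)$, and let $d_x$ be the distance in $G_x$. By Lemma~\ref{covariance},
$$\big|\E_X(\xi\cdot(\xi\circ\gamma))(x)\big|^p\le t^{p\,d_x(A,A\gamma)}\le\sum_{u,v\in A}t^{p\,d_x(u,v\gamma)} .$$
The map $\gamma\mapsto v\gamma$ is injective, and a sphere of radius $n\ge1$ in $G_x$ has at most $6\cdot5^{n-1}$ points. The sum of the right-hand side over $\gamma$ is thus at most
$$|A|^2\Big(1+\sum_{n\ge1}6\cdot5^{n-1}t^{pn}\Big),$$
which is finite and independent of $x$.
\end{proof}

Note that the condition $5t^p<1$ does not depend on the treeing. This uniformity is the reason why the exponent $p$ survives orbit equivalence.

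\begin{proposition}\label{realization}
Suppose that $\alpha$ is $p$-closed and that $5t^p<1$. Let $\cS$ be an amplification of $\R_\alpha$ on $(Z,\eta)$, let $\varepsilon>0$, and let $(\varphi_1,\varphi_2,\varphi_3)$ be a treeing in $[[\cS]]$ whose domains have measure at least $1-\varepsilon$. Then for every $N$ there is $f\colon Z\to\{\pm1\}$ such that $|\int f\,d\eta|\le\varepsilon$ and
$$\int_{\dom\varphi_w}f\cdot(f\circ\varphi_w)\,d\eta\ge t^{|w|}-(N+1)\varepsilon\qquad\text{whenever }|w|\le N .$$
\end{proposition}

\begin{proof}
On the Ising extension, consider the tuple of functions $(x,\sigma)\mapsto\sigma(e,i)$, for $i\in[m]$. By Lemma~\ref{ising}, \eqref{moments} and $p$-closedness, there are functions $f_n\colon X\times[m]\to\{\pm1\}$ such that, for all $i$, $j$ and $\gamma$,
$$f_n(x,i)\longrightarrow0
\qquad\text{and}\qquad
f_n(x,i)f_n(\gamma x,j)\longrightarrow t^{d((x,i),(\gamma x,j))}$$
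in the weak$^*$ sense, as functions of $x$. In particular $\int_Zf_n\,d\eta\to0$.

The set $\dom\varphi_w$ splits into countably many pieces $A\times\{i\}$, on each of which $\varphi_w(x,i)=(\gamma x,j)$ for fixed $\gamma$ and $j$. On every piece the distance above equals $|w|$. Summing over the pieces by dominated convergence, we get
$$\int_{\dom\varphi_w}f_n\cdot(f_n\circ\varphi_w)\,d\eta\longrightarrow t^{|w|}\,\eta(\dom\varphi_w).$$
By \eqref{domains}, the limit is at least $t^{|w|}-N\varepsilon$. We take for $f$ the restriction of $f_n$ to $Z$, with $n$ large.
\end{proof}

\subsection{The proof of Theorems \ref{A} and \ref{B}}

\begin{theorem}\label{lower}
If $\alpha$ is $p$-closed, then $\rho(\cS)\ge r_p$ for every amplification $\cS$ of $\R_\alpha$.
\end{theorem}

\begin{proof}
Fix $t$ with $5^{-1/2}<t<5^{-1/p}$, an integer $N$ and $\varepsilon>0$. Let $b$ be a free action of $F_3$ which is $\varepsilon$-inner for $\cS$. The restrictions $\varphi_i$ of $s_i^b$ to $\{z:(z,s_i^bz)\in\cS\}$ form a treeing in $[[\cS]]$, because $b$ is free.

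Let $f$ be given by Proposition~\ref{realization}. Since $w^b$ extends $\varphi_w$, \eqref{domains} gives
$$\langle f\circ w^b,f\rangle\ge t^{|w|}-(2N+1)\varepsilon\qquad(|w|\le N).$$
We average against $\bar\chi^{*N}$ and apply Lemma~\ref{walk}(2) and \eqref{gap}:
$$c_t\Big(\frac{1+r(t)}2\Big)^N-(2N+1)\varepsilon\le\varepsilon^2+\Big(\frac{1+\lambda(b)}2\Big)^N .$$
The same inequality holds with $\rho_\varepsilon(\cS)$ in place of $\lambda(b)$, trivially so if there is no such $b$. Let $\varepsilon\to0$, take $N$-th roots, and let $N\to\infty$. This gives $\rho(\cS)\ge r(t)$. Finally let $t$ increase to $5^{-1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $a$ be given by Proposition~\ref{base}, and choose $p_0\ge2$ with $r_{p_0}\ge\lambda(a)$. If $\Gamma$ contains $F_2$, we take $p_0=2$. For $p>p_0$, Theorem~\ref{existence} provides a $p$-closed, $p$-mixing extension $\alpha_p$ of the Bernoulli shift. It is free, and it is mixing by Lemma~\ref{closure}(4).

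The lift $\tilde a$ is free and acts by elements of $[\R_{\alpha_p}]$. So $\rho(\R_{\alpha_p})\le\lambda(\tilde a)\le r_p$ by Proposition~\ref{upper}. Theorem~\ref{lower} gives the reverse inequality, as well as the statement on amplifications.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $p_0<p<q$, so that $r_p<r_q$. By Theorem~\ref{B} and Lemma~\ref{invariance}, $\R_{\alpha_p}$ is not approximately contained in any amplification of $\R_{\alpha_q}$. In particular $\alpha_p$ and $\alpha_q$ are not approximately orbit equivalent.
\end{proof}

\section{Ultrapowers of actions of free groups}\label{ultra}

\subsection{Ultrapowers of measure algebras}

Let $\U$ be a non-principal ultrafilter on $\mathbb N$. The measure algebra $\MAlg(X,\mu)^\U$ consists of the sequences $(A^n)$ of measurable subsets of $X$, with the measure $\lim_\U\mu(A^n)$, modulo the null sequences. An action $\Gamma\act{\alpha}(X,\mu)$ induces a coordinatewise action $\alpha^\U$ on this algebra. We say that two automorphisms \textbf{agree below} $A$ if they agree on every $D\subseteq A$.

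\begin{definition}
The \textbf{full group} $[\alpha^\U]$ consists of the automorphisms $T$ of $\MAlg(X,\mu)^\U$ for which there is a partition $(A_\gamma)_{\gamma\in\Gamma}$ of $1$ such that $T$ agrees with $\gamma$ below $A_\gamma$. Two ultrapowers are \textbf{orbit equivalent} if an isomorphism of the measure algebras conjugates one full group onto the other.
\end{definition}

We identify an element $A$ of a measure algebra with the function $f$ equal to $1$ on $A$ and to $-1$ elsewhere. Then $\int f=2\mu(A)-1$ and $\langle f\circ T,f\rangle=1-2\mu(A\triangle TA)$. Thus \eqref{gap} is a statement about the measure algebra, and it passes to the ultrapower with the same value of $\lambda(b)$.

\subsection{From large girth to treeings}

A treeing in an ultrapower is represented by graphings which may have long cycles, whereas Proposition~\ref{realization} requires a treeing. For free groups the long cycles can be removed. The argument is a variant of Stallings folding \cite{St}.

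\begin{lemma}\label{folding}
Let $\Gamma$ be a countable free group, let $K\subseteq\Gamma$ be finite, and let $\varepsilon>0$. There is $\ell$ with the following property. Let $\Gamma\act{\alpha}(X,\mu)$ be free, and let $\varphi_1,\varphi_2,\varphi_3$ be partial isomorphisms such that $\varphi_ix\in Kx$ for all $x\in\dom\varphi_i$. If no $\varphi_w$ with $0<|w|\le\ell$ has a fixed point, then one obtains a treeing by removing a set of measure at most $\varepsilon$ from each domain.
\end{lemma}

\begin{proof}
Fix a basis of $\Gamma$. Its Schreier graph on $X$ is a forest $\mathcal T$. Put $D=1+3\sum_{\gamma\in K}|\gamma|$, and choose an integer $J\ge D^3/\varepsilon$. Define $t_0=1$ and $t_{j+1}=2t_j+2$, and let $\ell=2t_J$.

Each edge of the graphing goes from a point $x$ to a point $\gamma x$ with $\gamma\in K\setminus\{e\}$. Subdivide it into $|\gamma|$ edges and map it onto the geodesic of $\mathcal T$ from $x$ to $\gamma x$. We obtain a graph $\mathcal H$ with no cycle of length at most $\ell$, and a map $\mathcal H\to\mathcal T$ sending edges to edges. Each point of $X$ has at most $D$ vertices above it.

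Call a point \emph{$j$-bad} if two vertices above it are at a distance in $(t_j,t_{j+1}]$ in $\mathcal H$. A point is $j$-bad for at most $D^2$ values of $j$. So we can fix $j<J$ for which the $j$-bad points have measure at most $D^2/J\le\varepsilon/D$. Call the other points \emph{good}. Remove from $\dom\varphi_i$ every $x$ whose geodesic to $\varphi_ix$ contains a $j$-bad point. The removed set lies in at most $D$ translates of the bad set, so its measure is at most $\varepsilon$.

\begin{claim}
Consider a non-backtracking path in $\mathcal H$ whose vertices all lie above good points, and whose endpoints lie above the same point $v$. Its length is at most $t_j$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on the length, which we may assume positive. If an interior vertex lies above $v$, we split the path there and find that its length is at most $2t_j$. Otherwise, as $\mathcal T$ is a forest, the image of the path leaves $v$ and returns to $v$ through the same neighbour. Deleting the first and last edges, we find that the length is at most $t_j+2$.

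In both cases the length is at most $t_{j+1}\le\ell/2$. Since $\mathcal H$ has no cycle of length at most $\ell$, the path is a geodesic. As $v$ is good, its length is at most $t_j$.
\end{proof}

A cycle of the restricted graphing would give such a path of length greater than $\ell$. So there is none.
\end{proof}

\subsection{The proof of Theorem \ref{C}}

\begin{proof}
Let $2<p<q$, and suppose that $\alpha_p^\U$ and $\alpha_q^\U$ are orbit equivalent. Write $(X,\mu)$ for the space of $\alpha_q$. Fix a subgroup $F_3\le\Gamma$. By Propositions~\ref{base} and~\ref{upper}, the restriction of $\alpha_p$ to it satisfies $\lambda\le r_p$. Transporting the ultrapower of this restriction, we obtain an action $b$ of $F_3$ by elements of $[\alpha_q^\U]$ with two properties:
\begin{enumerate}
\item[(a)] inequality \eqref{gap} holds with $r_p$ in place of $\lambda(b)$;
\item[(b)] if $w\ne e$, then $w^b$ does not agree with the identity below any nonzero element.
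\end{enumerate}
For (b), recall that a pmp transformation without fixed points admits a partition into three sets, each disjoint from its image. Such a partition persists in the ultrapower.

Fix $t$ with $5^{-1/p}<t<5^{-1/q}$, an integer $N$ and $\varepsilon>0$. Choose a finite $K\subseteq\Gamma$ and, for each $i$, disjoint elements $(A_{i,\gamma})_{\gamma\in K}$ of total measure greater than $1-\varepsilon$, such that $s_i^b$ agrees with $\gamma$ below $A_{i,\gamma}$. Represent them by sets $A^n_{i,\gamma}\subseteq X$. After discarding sets whose measure tends to $0$ along $\U$, we may assume that for each $i$ and $n$ the sets $A^n_{i,\gamma}$ are disjoint, and so are the sets $\gamma A^n_{i,\gamma}$. Let $\varphi^n_i$ be the partial isomorphism equal to $\gamma$ on $A^n_{i,\gamma}$.

For a fixed word $w$, the maps $\varphi^n_w$ are pieced together from a finite subset of $\Gamma$ which does not depend on $n$. By induction on $|w|$, for every $\gamma\in\Gamma$,
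\begin{equation}\label{agree}
w^b\text{ agrees with }\gamma\text{ below }\big(\{x\in\dom\varphi^n_w:\varphi^n_wx=\gamma x\}\big)_n .
\end{equation}
Take $\gamma=e$. By (b), for $w\ne e$ the measure of the set of fixed points of $\varphi^n_w$ tends to $0$ along $\U$.

Let $\ell$ be given by Lemma~\ref{folding} for $K$ and $\varepsilon$. Delete the edges incident to a fixed point of some $\varphi^n_w$ with $0<|w|\le\ell$, and then apply the lemma. For $\U$-almost all $n$ we obtain a treeing, still denoted $(\varphi^n_i)$, whose domains have measure at least $1-3\varepsilon$. Since we have only restricted the maps, \eqref{agree} still holds.

The action $\alpha_q$ is $q$-closed and $5t^q<1$. Proposition~\ref{realization}, applied with $3\varepsilon$, gives functions $f^n\colon X\to\{\pm1\}$. Let $f$ be the element of the ultrapower that they represent. Then $|\int f|\le3\varepsilon$, and by \eqref{agree} and \eqref{domains},
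$$\langle f\circ w^b,f\rangle\ge t^{|w|}-3(2N+1)\varepsilon\qquad(|w|\le N).$$
Lemma~\ref{walk}(2) and (a) now yield
$$c_t\Big(\frac{1+r(t)}2\Big)^N-3(2N+1)\varepsilon\le9\varepsilon^2+\Big(\frac{1+r_p}2\Big)^N .$$
Letting $\varepsilon\to0$ and then $N\to\infty$, we get $r(t)\le r_p$. This contradicts $t>5^{-1/p}$.
\end{proof}

Lemma~\ref{folding} uses the tree structure of $\Gamma$, and we do not know whether Theorem~\ref{C} holds for all non-amenable groups. Our method also does not decide whether every non-amenable group has continuum many weak equivalence classes of free ergodic actions, a problem discussed in \cite{BK}.

\end{document}
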